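# Critical Hall algebras of toric Calabi–Yau threefolds and Lie superalgebras are quantum loop algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localized K-theoretic Hall algebra of a quiver with potential maps to a shuffle algebra. Neguț showed that the image is half of a quantum loop algebra, both for orthosymplectic Lie superalgebras and for a class of toric Calabi–Yau threefolds. We prove that the kernel is zero. More generally, we identify the localized K-theoretic and cohomological Hall algebras with halves of quantum loop algebras and Yangians in three families: all consistent dimer models, the finite and non-special affine superalgebras of types A, B, C, D, and all finite and affine Cartan matrices. The proofs rest on one elementary criterion on graded modules over the Jacobi algebra.

## 1. Introduction

### 1.1. The problem

Let $Q$ be a finite quiver with vertex set $I$, and let $T$ be a complex torus with character lattice $\Lambda$. Give each arrow $\alpha$ a degree $t_\alpha\in\Lambda$, and let $W$ be a potential whose terms have degree zero. We assume throughout:

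* **(A1)** Every loop has non-zero degree.
* **(A2)** The arrows admit auxiliary weights in $\mathbb Z_{\ge0}$ for which all terms of $W$ have the same positive weight.

Let $\mathcal K(Q,W)$ be the $T$-equivariant K-theoretic Hall algebra [P], and let $\mathcal H(Q,W)$ be the $T$-equivariant cohomological Hall algebra [KS]. Both are taken localized, that is, tensored with the fraction field $\mathbb K$ of $K^T(\mathrm{pt})$ or $H_T^*(\mathrm{pt})$ respectively.

Each has a homomorphism $\iota$ to a shuffle algebra of symmetric Laurent polynomials or polynomials. Let $\mathbf U^+$ and $\mathbf Y^+$ be the subalgebras of these two shuffle algebras generated by the functions of one variable. They are the positive halves of the reduced quantum loop algebra and reduced Yangian of the graded quiver. For toric Calabi–Yau threefolds, they are halves of the reduced forms of the BPS algebras of [LY, GLY, NW].

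The basic question is whether $\iota$ is an isomorphism onto $\mathbf U^+$, respectively $\mathbf Y^+$. This has two parts: $\iota$ must be injective, and the Hall algebra must be *spherically generated*, meaning generated in total dimension one.

### 1.2. Previously known results

* For tripled quivers with the canonical cubic potential and suitable tori, injectivity is proved in [SV, D1, VV] and generation theorems in [SV, VV, N3, D2, JN]. These results use dimensional reduction to preprojective algebras. Among toric threefolds they cover $\mathbb C\times\mathbb C^2/\mathbb Z_n$.
* For toric Calabi–Yau threefolds with "shrubby" quiver, Neguț [N2] proved that $\operatorname{Im}\iota=\mathbf U^+$. This describes $\mathcal K(Q,W)$ modulo torsion. The work [RSYZ] treats the spherical subalgebra of the cohomological Hall algebra through its shuffle image.
* For toroidal superalgebras of type A, Varagnolo and Vasserot [VV] constructed a map from the quantum group to the Hall algebra. They noted that they lacked a torsion-freeness theorem.
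* For finite and non-special affine orthosymplectic superalgebras, Neguț [N1] constructed a surjection $\mathcal K(Q,W)\twoheadrightarrow U_q^+(L\mathfrak g)$, using [NT2].

Some hypothesis is needed. Davison [D3] disproved a spherical generation conjecture of [GGL] using the Markov quiver.

### 1.3. New results

**Theorem A.** *Let $(Q,W)$ be any consistent dimer model, and let $T$ be the two-dimensional torus preserving the Calabi–Yau form. Then $\iota$ gives isomorphisms*
$$\mathcal K(Q,W)\cong\mathbf U^+,\qquad \mathcal H(Q,W)\cong\mathbf Y^+. \tag{1}$$
*Moreover, $\mathcal K(Q,W)$ is the algebra of symmetric Laurent polynomials satisfying the wheel conditions of the faces. It is presented by the quadratic relations and face relations of [N2].*

Every three-dimensional Gorenstein toric singularity has a consistent dimer model [Gu, IU]. Theorem A therefore includes threefolds with compact divisors, such as local $\mathbb P^2$.

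**Theorem B.** *The surjection $\mathcal K(Q,W)\twoheadrightarrow U_q^+(L\mathfrak g)$ of [N1] is an isomorphism. This holds for $\mathfrak{osp}_{m|n}$ and all non-special extended diagrams of [N1], with every choice of coefficients allowed there. It also holds for $\mathfrak{sl}_{m|n}$, and for $\widehat{\mathfrak{sl}}_{m|n}$ with $m\ne n$ and $m+n\geq4$. In all these cases $\mathcal H(Q,W)\cong\mathbf Y^+$.*

**Theorem C.** *The isomorphisms (1) hold for the quiver with potential attached in §6 to any finite or affine Cartan matrix. In particular, $\mathcal K(Q,W)\cong U_q^+(L\mathfrak g)$ for every finite-dimensional simple Lie algebra $\mathfrak g$, including types B, C, F, G.*

All three follow from one criterion. Let $J=\mathbb CQ/(\partial W)$ be the Jacobi algebra. The *covering quiver* $\widetilde Q$ has vertex set $I\times\Lambda$. For each $\alpha:i\to j$ and $\chi\in\Lambda$, it has an arrow $(i,\chi)\to(j,\chi+t_\alpha)$. A $\Lambda$-graded $J$-module is a representation $M=\bigoplus_vM_v$ of $\widetilde Q$ satisfying the lifted relations. All modules below are finite-dimensional.

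**Definition.** A finite non-empty set $F$ of vertices of $\widetilde Q$ is *tight* if the following holds for every ordered pair $v\ne v'$ in $F$: some path from $v$ to $v'$ acts non-trivially on some graded $J$-module that vanishes outside $F$. We call $(Q,W)$ *separated* if every tight set is a single vertex.

**Theorem D.** *If $(Q,W)$ is separated, then $\iota$ gives the isomorphisms (1).*

The proof combines two familiar tools: torus localization to a covering quiver, as in [MR], and the stratification argument of Atiyah–Bott and Kirwan. The new point is that the cover has many more stability conditions than $Q$. In the separated case, every non-trivial dimension vector of the cover admits one for which no Jacobi module is semistable. Theorem D uses no wheel conditions, purity or dimensional reduction.

We make no claim about the non-localized algebras or the special affine diagrams.

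## 2. Preliminaries

### 2.1. The two critical theories

Let a linear algebraic group $G$ act on a smooth variety $X$, and let $f$ be an invariant function. We write $\mathsf E^G(X,f)$ for either of the following:

* the Grothendieck group of the absolute derived category of equivariant coherent factorizations of $f$, as in [N1, P];
* the vanishing cycle cohomology $H_G^*(X,\varphi_f\mathbb Q)$, normalized so that $\varphi_0=\mathrm{id}$.

Our groups all contain $T$ as a factor, and we always localize to $\mathbb K$. Euler classes are denoted by $\mathrm{eu}$.

We use the standard pullbacks, proper pushforwards, changes of group and transverse base change. We also use three standard facts:

* $\mathsf E^G(X,f)=0$ if $f$ has no critical points.
* For a closed embedding $i$ of smooth varieties, $i^*i_*$ is multiplication by the Euler class of the normal bundle.
* For an inclusion of representations $i:V\hookrightarrow X$,
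$$i_*i^*=\mathrm{eu}(X/V). \tag{2}$$

Fix a dimension vector $(n_i)_{i\in I}$. From now on $X$ is the space of representations of $Q$ of this dimension, and $f=\operatorname{tr}W$. Put $G=T\times\prod_iGL_{n_i}$, with diagonal torus $H$. Let $\mathcal B=\{(i,a):1\le a\le n_i\}$ index the basis vectors. Then
$$A:=\mathsf E^H(\mathrm{pt},0)=\mathbb K[z_b^{\pm1}]_{b\in\mathcal B}\quad\text{or}\quad\mathbb K[z_b]_{b\in\mathcal B}.$$

Let $L$ be a Levi subgroup with $H\subset L\subset G$ and Weyl group $\mathfrak S_L$. Let $V\subset X$ be an $L$-stable subspace. Restriction to the origin defines
$$\iota:\mathsf E^L(V,f)\longrightarrow A^{\mathfrak S_L}.$$
In K-theory it sends a factorization $E_0\rightleftarrows E_1$ to $[E_0]-[E_1]$. For $(L,V)=(G,X)$ it is the algebra homomorphism $\iota$ of §1.

**Lemma 1.** *The restriction $\mathsf E^G(X,f)\to\mathsf E^H(X,f)$ is injective.*

*Proof.* In cohomology this is the splitting principle. In K-theory, if $f=0$, it is the inclusion of representation rings.

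Suppose $f\ne0$, and put $X_0=f^{-1}(0)$. Let $G'$ be $G$ or $H$. By the equivalence of factorization and singularity categories [PV], before localization we have
$$\mathsf E^{G'}(X,f)=\operatorname{coker}\big(K_0^{G'}(X_0)\to G_0^{G'}(X_0)\big).$$
By (A2), there is an equivariant homotopy $\mathbb A^1\times X_0\to X_0$ from the identity to the projection onto a linear subspace. By homotopy invariance of $G_0$, the image of $K_0^{G'}(X_0)$ is therefore $R(G')[\mathcal O_{X_0}]$.

The splitting principle gives $G_0^H(X_0)=G_0^G(X_0)\otimes_{R(G)}R(H)$. The same formula then holds for the cokernels. Since $R(H)$ is free over $R(G)$, the lemma follows. ∎

### 2.2. Spherical elements

The space $X$ has a basis of matrix entries $(\alpha,b,b')$, where $\alpha$ sends the basis vector $b$ to $b'$. Up to a unit, the Euler class of this entry is
$$1-t_\alpha z_b/z_{b'}\qquad\text{or}\qquad t_\alpha+z_b-z_{b'}.$$
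Call a coordinate subspace $N\subset X$ *acyclic* if its entries form an oriented graph on $\mathcal B$ with no loops or oriented cycles.

Let $\Delta_L$ be the product of the Vandermonde determinants of the blocks of $L$. For an $L$-stable coordinate subspace $V$, put
$$\pi_L(g)=\sum_{\sigma\in\mathfrak S_L}\sigma(g/\Delta_L),\qquad 
\mathcal S(L,V)=\pi_L\Big(\sum_{N\subset V\text{ acyclic}}\mathrm{eu}(V/N)\,A\Big).$$
This is an ideal of $A^{\mathfrak S_L}$.

The shuffle product has kernel
$$\zeta_{ij}(z,z')=\frac{\prod_{\alpha:i\to j}(1-t_\alpha z/z')}{(1-z/z')^{\delta_{ij}}}\qquad\text{or}\qquad\frac{\prod_{\alpha:i\to j}(t_\alpha+z-z')}{(z-z')^{\delta_{ij}}},$$
up to signs and monomials which do not affect our arguments. Products of one-variable functions thus span the symmetrizations of $g\prod_{b\prec b'}\zeta(z_b,z_{b'})$, where $g\in A$ and $\prec$ is a total order on $\mathcal B$.

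Up to a unit, this product of kernels is $\mathrm{eu}(X/N)/\Delta_G$, where $N$ is the corresponding space of strictly triangular representations. Here the diagonal entries of loops contribute units, by (A1). Every acyclic subspace lies in a strictly triangular one. Hence
$$\mathcal S(G,X)\ \text{ is the component of }\mathbf U^+\text{, respectively }\mathbf Y^+\text{, of dimension }(n_i). \tag{3}$$

In total dimension one, $\iota$ is surjective: push forward from the origin and use (A1). Since $\iota$ is an algebra homomorphism, we always have
$$\mathcal S(G,X)\subset\operatorname{Im}\iota. \tag{4}$$

Let $\lambda$ be a diagonal cocharacter of $\prod_i GL_{n_i}$, with centralizer $L^\lambda$ and parabolic subgroup $P$ in $L$. Pulling back to $V^{\lambda\ge0}$ and pushing forward along $L\times^PV^{\lambda\ge0}\to V$ defines
$$\operatorname{Ind}_\lambda:\mathsf E^{L^\lambda}(V^\lambda,f)\to\mathsf E^L(V,f).$$

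**Lemma 2.** *If $\iota(y)\in\mathcal S(L^\lambda,V^\lambda)$, then $\iota(\operatorname{Ind}_\lambda y)\in\mathcal S(L,V)$.*

*Proof.* Factor the pushforward through $L\times^PV$. By self-intersection and base change, $\iota(\operatorname{Ind}_\lambda y)$ is the pushforward of $\mathrm{eu}(V^{\lambda<0})\,\iota(y)$ along $L/P\to\mathrm{pt}$. By the fixed point formula, this pushforward sends
$$\mathrm{eu}(V^{\lambda<0})\,\pi_{L^\lambda}\big(g\,\mathrm{eu}(V^\lambda/N)\big)\quad\text{to}\quad\pi_L\big(\upsilon g\,\mathrm{eu}(V/(N\oplus V^{\lambda>0}))\big),$$
where $\upsilon$ is a unit. If $N\subset V^\lambda$ is acyclic, so is $N\oplus V^{\lambda>0}$. ∎

### 2.3. Harder–Narasimhan strata

Suppose $V$ is the space of representations of dimension $d$ of some quiver, and $L$ is its gauge group times $T$. Let $\theta$ be a rational linear form on dimension vectors with $\theta(d)=0$. A representation is *semistable* if every subrepresentation has $\theta\le0$.

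Recall the Harder–Narasimhan, or Kempf–Ness, stratification
$$V=S_1\sqcup\dots\sqcup S_m\sqcup V^{ss}.$$
The stratum $S_k$ is closed in $U_k=V\setminus\bigcup_{j<k}S_j$. It comes with a cocharacter $\lambda_k$ pairing non-trivially with $\theta$. It also comes with an open set $Z_k\subset V^{\lambda_k}$, which is itself a semistable locus for $L^{\lambda_k}$.

Let $Y_k$ be the preimage of $Z_k$ in $V^{\lambda_k\ge0}$. Over $U_k$, the map $L\times^{P_k}V^{\lambda_k\ge0}\to V$ is the closed embedding of $L\times^{P_k}Y_k\cong S_k$.

We use the following known theorem.

**Wall-crossing theorem.** *Pull-push and restriction give exact sequences*
$$0\to\mathsf E^{L^{\lambda_k}}(Z_k,f)\to\mathsf E^L(U_k,f)\to\mathsf E^L(U_{k+1},f)\to0. \tag{5}$$
*The first map, followed by restriction to $Z_k$, is injective.*

In K-theory, (5) comes from the window semiorthogonal decomposition of [HL, BFK]; see [P, §2] and [To, Theorem 2.1]. Its summands are the $\lambda_k$-weight components of the factorization category of $Z_k$, together with one summand equivalent to the factorization category of $U_{k+1}$.

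In cohomology, (5) is the sequence of cohomology with supports in $S_k$ that underlies the wall-crossing theorem of [DM]. Its first term is computed by hyperbolic restriction to $Z_k$, which commutes with vanishing cycles [Ri, KPS].

The last assertion is the Atiyah–Bott lemma. The composite is multiplication by the Euler class of the normal bundle of $S_k$. The central subgroup $\lambda_k$ acts trivially on $Z_k$ and with negative weights on this bundle. So the Euler class has invertible leading coefficient in the equivariant parameter of $\lambda_k$, and is not a zero divisor.

**Lemma 3.** *Suppose no critical point of $f$ on $V$ is semistable. Then the restriction*
$$\mathsf E^L(V,f)\to\bigoplus_k\mathsf E^{L^{\lambda_k}}(V^{\lambda_k},f)$$
*is injective, and $\mathsf E^L(V,f)$ is the sum of the images of the $\operatorname{Ind}_{\lambda_k}$.*

*Proof.* We have $\mathsf E^L(U_{m+1},f)=\mathsf E^L(V^{ss},f)=0$. Given $x\ne0$, take the largest $k$ with $x|_{U_k}\ne0$. By (5), $x|_{U_k}$ is the image of a non-zero class $y$ on $Z_k$. Hence $x|_{Z_k}\ne0$, which proves injectivity.

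Applying (5) to $V^{\lambda_k}$ shows that $y$ extends to a class $\tilde y$ on $V^{\lambda_k}$. Then $x-\operatorname{Ind}_{\lambda_k}\tilde y$ vanishes on $U_k$. Induction on $k$ proves the second claim. ∎

## 3. Proof of Theorem D

Assume $(Q,W)$ is separated.

A *labelling* is a map $\xi:\mathcal B\to\Xi$, where $\Xi$ is a set with a free action of $\Lambda$, written additively. Let $L_\xi\subset G$ be the Levi subgroup whose blocks consist of the basis vectors with a given vertex and label. Let $V_\xi\subset X$ be spanned by the entries $(\alpha,b,b')$ with $\xi(b')=\xi(b)+t_\alpha$.

Thus $V_\xi$ is a representation space, of some dimension $d$, for a quiver with vertex set $I\times\Xi$. This quiver is a disjoint union of copies of $\widetilde Q$. The critical points of $f|_{V_\xi}$ are exactly the representations satisfying the lifted Jacobi relations.

**Proposition 4.** *For every labelling, $\iota$ is injective on $\mathsf E^{L_\xi}(V_\xi,f)$, and its image lies in $\mathcal S(L_\xi,V_\xi)$.*

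*Proof.* Write $L=L_\xi$ and $V=V_\xi$, and use induction on $\dim V$. If $V=0$, then $\iota$ is the identity of $A^{\mathfrak S_L}=\pi_L(A)=\mathcal S(L,0)$.

Suppose $V\ne0$. By (A1), $\widetilde Q$ has no loops. So the support of $d$ has a connected component $F$ with at least two vertices. This set is not tight. Choose $v\ne v'$ in $F$ such that every path from $v$ to $v'$ acts by zero on every graded $J$-module vanishing outside $F$. Define
$$\theta(d')=\frac{d'_v}{d_v}-\frac{d'_{v'}}{d_{v'}}.$$
Then $\theta(d)=0$.

Let $M$ be a critical point. Its part over $F$ is a direct summand. So the submodule generated by $M_v$ vanishes at $v'$, and has $\theta=1$. Thus $M$ is unstable, and Lemma 3 applies.

Each pair $(L^{\lambda_k},V^{\lambda_k})$ comes from the refined labelling $(\xi,\lambda_k):\mathcal B\to\Xi\times\mathbb Z$. Moreover $V^{\lambda_k}\ne V$. Otherwise, since $F$ is connected and has at least two vertices, $\lambda_k$ would act by a single scalar on all the spaces over $F$. It would then pair trivially with $\theta$.

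So the induction hypothesis applies to every $(L^{\lambda_k},V^{\lambda_k})$. If $\iota(x)=0$, then every $x|_{V^{\lambda_k}}$ is killed by $\iota$, hence is zero. Lemma 3 gives $x=0$. The statement about the image follows from Lemmas 2 and 3. ∎

*Proof of Theorem D.* Let $\mathfrak m$ be a maximal ideal of $A$, with residue field $k\supset\mathbb K$. Take $\Xi=k^\times$ in K-theory and $\Xi=k$ in cohomology. The lattice $\Lambda$ acts freely on $\Xi$, by multiplication or by translation.

Label $b$ by $z_b \bmod\mathfrak m$, and let $(L,V)$ be the resulting pair. A matrix entry lies in $V$ exactly when its Euler class lies in $\mathfrak m$. Therefore
$$\mathrm{eu}(X/V)\notin\mathfrak m. \tag{6}$$
Let $x\in\mathsf E^G(X,f)$. Its restriction $x_V\in\mathsf E^L(V,f)$ satisfies $\iota(x_V)=\iota(x)$.

*Injectivity.* If $\iota(x)=0$, then $x_V=0$ by Proposition 4. By (2), the image $x_H$ of $x$ in the $A$-module $\mathsf E^H(X,f)$ is killed by $\mathrm{eu}(X/V)$. By (6), the annihilator of $x_H$ is not contained in $\mathfrak m$. This holds for every $\mathfrak m$, so $x_H=0$. Lemma 1 gives $x=0$.

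*The image.* Put $\mathcal S=\mathcal S(G,X)$. Classically, $A$ is free over $A^{\mathfrak S_G}$, and the pairing $(g,g')\mapsto\pi_G(gg')$ is perfect. Choose dual bases $c_j,c_j^*$. For acyclic $N$,
$$\mathrm{eu}(X/N)=\sum_j\pi_G\big(\mathrm{eu}(X/N)c_j^*\big)\,c_j\in\mathcal SA.$$
The class $\mathrm{eu}(X/V)$ and the elements of $\mathcal S$ are $\mathfrak S_L$-invariant. So Proposition 4 gives
$$\mathrm{eu}(X/V)\,\iota(x)\in\pi_L\Big(\sum_{N\subset V\text{ acyclic}}\mathrm{eu}(X/N)A\Big)\subset\pi_L(\mathcal SA)\subset\mathcal SA.$$
Using (6) for every $\mathfrak m$, we get $\iota(x)\in\mathcal SA$. Averaging over $\mathfrak S_G$ gives $\iota(x)\in\mathcal S$. Together with (3) and (4), this proves the theorem. ∎

## 4. Toric Calabi–Yau threefolds

A *dimer model* is a quiver embedded in an oriented real two-torus $\Sigma$ so that each face is a disc bounded by an oriented cycle of length at least three. Its potential is the sum of the clockwise faces minus the sum of the anticlockwise faces.

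It is *consistent* if there are real numbers $R_a>0$, called charges, such that for every face and every vertex $v$,
$$\sum_{a\in\text{face}}R_a=2,\qquad\sum_{a\ni v}(1-R_a)=2. \tag{7}$$
Loops count twice in the second sum, and we do not require $R_a<1$. By [Bo], this is equivalent to the cancellation property and to the other standard notions of consistency. The equations (7) then have a positive rational solution, so (A2) holds.

A grading in which faces have degree zero defines a homomorphism $H_1(\Sigma,\mathbb Z)\to\Lambda$. We assume only that it is injective. For the Calabi–Yau torus it is an isomorphism. Each component of $\widetilde Q$ is then the periodic quiver in the plane that covers $Q\subset\Sigma$.

We use the following consequence of consistency [MR, §4]. Modulo the Jacobi relations, the face cycles at a vertex are all equal, and they define a central element $\ell$. If $p,p'$ are paths in the periodic quiver with the same endpoints, then
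$$p=p'\ell^k\quad\text{or}\quad p'=p\,\ell^k\qquad\text{for some }k\ge0. \tag{8}$$
In particular, non-trivial cycles in the periodic quiver have charge at least $2$. Arrows have charge less than $2$, so (A1) holds.

**Proposition 5.** *A consistent dimer model is separated.*

*Proof.* Suppose $F$ is tight and $|F|\ge2$. Then some arrow has both ends in $F$.

Let $a:v\to v'$ be any such arrow. Let $p_a$ be the path from $v'$ to $v$ formed by the rest of either face containing $a$. Its charge is less than $2$. By (8), every path from $v'$ to $v$ therefore equals $p_a\ell^k$ for some $k\ge0$.

By tightness, $p_a$ acts non-trivially on a module vanishing outside $F$. So all vertices of this face lie in $F$.

We have shown that whenever $F$ contains both ends of an arrow, it contains both adjacent faces. Hence $F$ contains the entire periodic quiver. This contradicts finiteness. ∎

Theorem D now gives the isomorphisms in Theorem A. It remains to prove the explicit description.

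A *broken wheel* is a face boundary with one arrow removed, and the removed arrow is its *interface*. The quiver is *shrubby* if, for any two distinct paths in the periodic quiver with the same endpoints, one of them contains a broken wheel whose interface lies in the closed region between them.

For shrubby quivers and generic parameters, the main results of [N2] are as follows.

* $\mathbf U^+$ consists of the symmetric Laurent polynomials that vanish whenever distinct variables are specialized by $z_k=t_{a_k}z_{k-1}$ cyclically around a face $a_1,\dots,a_r$.
* $\mathbf U^+$ is presented by the quadratic relations and one explicit series of relations for each face.

The genericity assumption holds here because $H_1(\Sigma,\mathbb Z)\to\Lambda$ is injective. So the next lemma completes the proof of Theorem A. It is stated in [N2] for non-degenerate charges, and closely related arguments appear in [HHV, Bo].

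**Lemma 6.** *A consistent dimer model is shrubby.*

*Proof.* Passing to subpaths, it suffices to consider a disc bounded either by a simple oriented cycle or by two paths meeting only at their common endpoints. Suppose its boundary contains no broken wheel of a face inside the disc.

Give the corner of a face between arrows $a,a'$ the angle $\pi(1-(R_a+R_{a'})/2)$. By (7), a $k$-gon has angle sum $(k-2)\pi$, and the total angle at each vertex is $2\pi$.

At a boundary vertex $v$, list the interior arrows in order as $c_1,\dots,c_m$, where $m=m(v)$. The Gauss–Bonnet formula reads
$$\sum_{a\in\text{boundary}}R_a+\sum_{v\in\text{boundary}}\sum_{i=1}^{m}(R_{c_i}-1)=2.$$

The disc is not a single face, so some boundary vertex has $m\ge1$. Cut the boundary at all such vertices. Each segment lies on one face and omits at least two of its arrows. So the charge of the segment, plus the charges of the two adjacent arrows of that face, is at most $2$. Therefore
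$$2\le\sum_{v:\,m\ge1}\kappa(v),\qquad\text{where }\ \kappa(v)=2-R_{c_1}-R_{c_m}+\sum_{i=1}^m(R_{c_i}-1).$$

Consecutive interior arrows share a face, so $R_{c_i}+R_{c_{i+1}}\le2$. Pairing terms gives $\kappa(v)\le0$ for even $m$, and $\kappa(v)\le1-R_{c_m}<1$ for odd $m$.

Incoming and outgoing arrows alternate around a vertex. So $m$ can be odd only at the two common endpoints of the paths. Thus $\sum\kappa(v)<2$, a contradiction. ∎

## 5. Lie superalgebras

In §§5.1–5.3 we take $\Lambda=\mathbb Z$. Paths are composed from right to left, and $\propto$ means equality up to a non-zero scalar.

### 5.1. Two-headed chains

We first describe the quivers of [N1] uniformly.

Take *body* vertices $1,\dots,r$, with $r\ge2$. Consecutive ones are joined by an *edge*, which is a pair of opposite arrows. Attach a *head* to each of the two *necks* $n\in\{1,r\}$. Every body vertex thus has two *sides*, each an edge or a head.

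Each edge or head has a sign $s=\pm1$. If both sides of a body vertex have sign $s$, the vertex carries a loop $\omega$ of degree $-2s$.

To each side of a body vertex we attach two elements $u,w$ based at that vertex, of degrees $2s$ and $-2s$. We set $w=\omega$ if that loop is present. Otherwise $w$ is the element $u$ of the other side. The following table defines $u$, and an element $\rho$ for each head.

| Side | Arrows (degrees) | $\rho$ | $u$ | Head terms |
|---|---|---|---|---|
| edge | $a$ outgoing, $a^*$ incoming $(s)$ | | $a^*a$ | |
| B | loop $y$ at $n$ $(s)$ | $y$ | $y^2$ | |
| C | $b:n\to N$, $b^*:N\to n$ $(2s)$; loop $y$ at $N$ $(-4s)$ | $b^*b$ | $w\rho+\rho w$ | $ybb^*$ |
| D | $b_k:n\to N_k$, $b_k^*:N_k\to n$ $(s)$; $y_k:N_{\bar k}\to N_k$ $(-2s)$ | $\rho_1$ or $\rho_2$ | $\rho_1+\rho_2$ | $y_kb_{\bar k}b_k^*$ |

In the last row $k\in\{1,2\}$ and $\rho_k=b_k^*b_k$. There are two variants: D1, where $\bar k=k$, and D2, where $\bar k=3-k$. Either choice of $\rho$ is allowed. We call $N,N_1,N_2$ *head vertices*.

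The potential is a linear combination, with arbitrary non-zero coefficients, of the head terms and the terms $wu$. There are two terms $wu$ at a vertex with $\omega$, and one at a vertex without it. For a C head, $wu$ is cyclically equivalent to $2w^2\rho$.

For a D head, one may also give $w\rho_1$ and $w\rho_2$ different non-zero coefficients. By rescaling $b_2,y_1,y_2$, we arrange that these two terms and the two head terms all have the same coefficient.

The *period* of the chain is
$$\delta=\deg\rho_{\rm left}+\deg\rho_{\rm right}+2\sum_{\text{edges}}s.$$

Assumption (A1) is clear. For (A2), give weight $1$ to edge arrows and weight $2$ to $\omega$. In type B give $y$ weight $1$. In type C give $b,b^*$ weight $0$ and $y$ weight $4$. In type D give $b_k,b_k^*$ weight $1$ and $y_k$ weight $2$. Then $W$ has weight $4$.

**Proposition 7.** *A two-headed chain with $\delta\ne0$ is separated.*

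### 5.2. Straightening paths

At a vertex with $\omega$, the relation $\partial_\omega W=0$ makes the two elements $u$ proportional. At a vertex without $\omega$, changing sides exchanges $u$ and $w$. So each body vertex has elements $x^+,x^-\in J$ of degrees $2,-2$, well defined up to non-zero scalars. For either side, they are $u$ and $w$ in some order.

For an edge arrow $a$, the relation $\partial_{a^*}W=0$ says $aw\propto wa$, where each $w$ is taken for this edge at the appropriate end. Trivially $au=ua$. Hence
$$ax^\pm\propto x^\pm a,\qquad x^+x^-\propto x^-x^+. \tag{9}$$
The second relation follows from the first because $u=a^*a$.

The derivatives with respect to the head arrows give
$$\begin{array}{llll}
\text{B:}& yw+wy=0;\\
\text{C:}& bb^*=0,& yb\propto bw^2,& b^*y\propto w^2b^*;\\
\text{D:}& b_{\bar k}b_k^*=0,& y_kb_{\bar k}=-b_kw,& b_k^*y_k=-wb_{\bar k}^*.
\end{array}\tag{10}$$
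In type D these imply $\rho_{\bar k}\rho_k=0$ and $\rho_kw=w\rho_{\bar k}$. We obtain
$$\begin{array}{llll}
\text{B:}&u\rho=\rho u,&w\rho=-\rho w,&\rho^2=u;\\
\text{C:}&u\rho=\rho u,&w\rho=-\rho w+u,&\rho^2=0;\\
\text{D1:}&u\rho=-\rho u+u^2,&w\rho=\rho w,&\rho^2=0;\\
\text{D2:}&u\rho=\rho u,&w\rho=-\rho w+uw,&\rho^2=u\rho.
\end{array}\tag{11}$$

Call a word in the edge arrows and the two elements $\rho$ *reduced* if it has no subword $a^*a$, $aa^*$ or $\rho^2$. A reduced word travels along the body and turns around only by applying $\rho$ at a neck.

**Lemma 8.** *Modulo $Jx^++x^-J$, every path between body vertices is a linear combination of reduced words.*

*Proof.* By (10), an excursion through head vertices is proportional to $\rho w^{2m}$ in type C, and to $\rho_kw^m$ in type D. In type D we also have $\rho_1+\rho_2=u$. So every path between body vertices is a combination of words in the edge arrows, the elements $\rho$, and $x^\pm$.

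A word containing a letter $x^\pm$ lies in $Jx^++x^-J$. To see this, use (9) and (11) to move that letter to the right end if it is $x^+$, and to the left end if it is $x^-$. Each correction term still contains a letter $x^\pm$ and has fewer letters $\rho$. So induction on the number of letters $\rho$ applies.

Finally, a non-reduced word is zero or is proportional to a word containing some $x^\pm$. ∎

### 5.3. Proof of Proposition 7

Suppose $F\subset I\times\mathbb Z$ is tight and $|F|\ge2$. All modules in this proof are graded and vanish outside $F$. The projection $S\subset I$ of $F$ is connected. For $i\in S$, let $v_i=(i,h_i)$ be the highest point of $F$ over $i$. We use one observation repeatedly:

> $(*)$ A path from $v_i$ that begins with a positive-degree cycle of $Q$ acts by zero. So does a path to $v_j$ that ends with a negative-degree cycle of $Q$.

Indeed, such paths leave $F$. In particular, for body vertices $i,j$, the elements of $Jx^++x^-J$ act by zero from $v_i$ to $v_j$.

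Passing to the opposite algebra and dual modules reverses all signs and preserves $F$. So we may assume that any one chosen head has sign $+1$.

**Step 1: an edge in $S$.** Suppose the body vertices $i$ and $j=i+1$ lie in $S$, and let $a:i\to j$ have degree $s$. Let $\lambda$ be the reduced cycle that goes from $i$ to the left neck, applies $\rho$, and returns. Let $\mu$ be the analogous cycle from $j$ to the right. Then
$$\delta=\deg\lambda+\deg\mu+2s.$$

We claim that *one of $\lambda,\mu$ has degree $-2s$ and acts non-trivially on some module.*

Every reduced word from $i$ to $j$ other than $a$, $a\lambda$, $\mu a$, $\mu a\lambda$ both begins and ends with a cycle of degree $\delta\ne0$. By $(*)$, it acts by zero from $v_i$ to $v_j$. So by tightness and Lemma 8, one of these four words acts non-trivially from $v_i$ to $v_j$.

Likewise, one of $a^*$, $\lambda a^*$, $a^*\mu$, $\lambda a^*\mu$ acts non-trivially from $v_j$ to $v_i$. The degrees of the two chosen words add to zero:
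$$2s+m\deg\lambda+m'\deg\mu=0,$$
where $m,m'\in\{0,1,2\}$ count the occurrences of $\lambda,\mu$.

If $m=2$, then $(*)$ gives both $\deg\lambda\le0$ and $\deg\lambda\ge0$, so we may replace $m$ by $0$. The same applies to $m'$. The cases $(m,m')=(0,0)$ and $(1,1)$ are impossible, because $s\ne0$ and $\delta\ne0$. This proves the claim.

The cycle $\lambda$ or $\mu$ has odd degree if its head is of type B. So the claim also shows that *if $S$ contains both ends of an edge, then it contains a head vertex.*

**Step 2: $S$ contains no head vertex.** Suppose it contains one. We may assume that the head is on the right and has sign $+1$. At its neck $n$ we may then take $x^+=u$ and $x^-=w$.

If $n\notin S$, then all arrows within $F$ have negative degree, which contradicts tightness. So $n\in S$.

Let $v=(N,h)$ be a point of maximal height in $F$ over the vertices of this head. In type D, assume $N=N_1$, write $b=b_1$, and choose $\rho=\rho_{\bar1}$. In both types, (10) gives
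$$b\rho=0,\qquad\rho b^*=0.$$
Now let $\lambda$ denote the reduced cycle from $n$ through the left head. The reduced cycles at $n$ are the alternating words in $\lambda$ and $\rho$, and $\delta=\deg\lambda+\deg\rho$.

By (10), paths from $n$ to $N$ lie in $b\,e_nJe_n$, and paths from $N$ to $n$ lie in $e_nJe_n\,b^*$. Here $e_n$ is the idempotent at $n$. We have two further vanishing statements.

* The element $x^+b^*$ acts by zero on the space at $v$. It equals $b^*(bwb^*)$ in type C, and $\sum_kb_k^*(b_kb^*)$ in type D. Each bracket has degree $2$ and ends at a head vertex.
* The element $bw$ in type D, and $bw^2$ in type C, has zero image in the space at $v$. By (10), it ends with a negative-degree arrow between head vertices.

Apply Lemma 8, twice in type C. By tightness, there are reduced cycles $\sigma,\sigma'$ at $n$ such that
$$bw^\epsilon\sigma:v_n\to v\qquad\text{and}\qquad\sigma'b^*:v\to v_n$$
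each act non-trivially on some module. Here $\epsilon=0$ in type D, and $\epsilon\in\{0,1\}$ in type C. The degrees of these two elements add to zero.

*Type D.* Since $b\rho=0$, the word $\sigma$ is $1$, $\lambda$, or of the form $\lambda\rho\cdots$. In the last case $b\sigma$ begins with a cycle of degree $\delta$ at $n$. It also ends with $b\lambda b_{\bar1}^*$, a path of degree $\delta$ between head vertices. For either sign of $\delta$, it therefore acts by zero from $v_n$ to $v$.

Thus $\sigma\in\{1,\lambda\}$, and symmetrically $\sigma'\in\{1,\lambda\}$. We get $2+m\deg\lambda=0$ with $m\in\{0,1,2\}$. The case $m=0$ is absurd. The case $m=1$ says $\delta=0$. In the case $m=2$, observation $(*)$ forces $\deg\lambda=0$, which is again absurd.

*Type C.* Suppose $\lambda$ acts non-trivially on some module. Then $n-1\in S$, and Step 1 applies to the last edge. For that edge $\mu=\rho$ has degree $4$. So the left cycle at $n-1$ has degree $-2s$, where $s$ is the sign of the edge. Hence $\deg\lambda=0$.

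It follows that $\sigma$ and $\sigma'$ have non-negative degree, whether or not they contain $\lambda$. Then $bw^\epsilon\sigma$ has degree at least $0$, and $\sigma'b^*$ has degree at least $2$. This is a contradiction.

**Step 3: a single vertex.** By Steps 1 and 2, $S$ is one body vertex $i$. If $i$ has at most one loop, then $F$ contains no oriented cycle and is not tight.

Otherwise $i$ has a B head and two loops $y,\omega$, with $y\omega=-\omega y$. We may assume their degrees are $1$ and $-2$. Since $y$ kills the space at $v_i$, only powers of $\omega$ act non-trivially on that space. By tightness, all heights in $F$ then have the same parity. So $y$ acts by zero on every module, and no path acts non-trivially from a lower point to $v_i$. This contradicts tightness. ∎

### 5.4. Proof of Theorem B

Separatedness depends only on the graded algebra $J$ and its vertex idempotents. It is preserved by deleting vertices together with the terms of $W$ through them. Indeed, modules over the smaller Jacobi algebra are the modules over the larger one that vanish at the deleted vertices.

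*Extended diagrams.* The extended diagrams of [N1] are two-headed chains, once the last vertex of a type B head is counted as a body vertex. That vertex carries $\omega$ in Case 2 and does not in Case 1.

In types BC and BD the period is odd. In all other types, $q^\delta$ is the square of the product of parameters used in [N1] to define special diagrams. So non-special diagrams have $\delta\ne0$.

The terms of the potential in [N1] are those of §5.1, except in "type C, Case 3". In that case, let $u_1,u_2$ be the two-cycles at vertex $N-2$ through $N-3$ and $N-1$ respectively. Put $p=a^*\rho a$, where $a:N-2\to N-1$. The exceptional terms are
$$\gamma_1\omega u_1+\gamma_2\omega u_2+\gamma_3pu_1+\gamma_4pu_2,\qquad\gamma_1\gamma_2\ne0,\quad\gamma_1\gamma_4\ne\gamma_2\gamma_3.$$

No other term contains this loop $\omega$. Indeed, $N-2$ cannot be the neck of a second C head, since adjacent necks in type CC are excluded in [N1]. If it were the neck of a D head, we would have $\delta=0$.

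The substitution $\omega\mapsto\omega-(\gamma_3/\gamma_1)p$ is an automorphism of the path algebra that preserves degrees and auxiliary weights. It turns the exceptional terms into
$$\gamma_1\omega u_1+\gamma_2\omega u_2+(\gamma_4-\gamma_2\gamma_3/\gamma_1)\,pu_2.$$
The last term is a non-zero multiple of the term $w^2\rho$ of the C head. If both heads are exceptional, make both substitutions. Proposition 7 now applies.

*Finite types.* Prolong the diagram at each free end by edges and a B head. Choose the sign of the first new edge to match the presence or absence of the loop at the old end vertex. Choose the sign of a new head so that $\delta\ne0$. After the substitution above, the original quiver with potential is obtained from this chain by deleting vertices. If the vertex $N-3$ is absent in type C, Case 3, first use a substitution $\omega\mapsto\omega+cp$ to make $\gamma_4$ non-zero.

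*Affine type A.* Here $T$ has two parameters $q,d$. A closed walk of winding number $k$ has $d$-degree $\pm k(m-n)$. As $m\ne n$, each component of $\widetilde Q$ is a component of the covering quiver of an infinite type A diagram. A finite set meets only a finite part of that diagram, so the finite case applies.

All these quivers with potential are therefore separated, and Theorem D gives (1). Finally, $\mathbf U^+=U_q^+(L\mathfrak g)$ by the shuffle realizations of [NT2], in the conventions of [N1]. The surjection of [N1] is $\iota$ under this identification. ∎

## 6. Symmetrizable Cartan matrices

Let $(c_{ij})$ be a generalized Cartan matrix, with positive integers $d_i$ satisfying $d_ic_{ij}=d_jc_{ji}$. Assume that whenever $c_{ij}<0$, one of $d_i,d_j$ divides the other. This holds in all finite and affine types. Put $m_{ij}=\max(d_i,d_j)$.

Following [GLS, YZ], take a loop $\omega_i$ of degree $-2d_i$ at each vertex. For each adjacent pair, take $\gcd(c_{ij},c_{ji})$ pairs of arrows $a:i\to j$ and $a^*:j\to i$, all of degree $m_{ij}$. The potential is the sum over these pairs
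$$W=\sum_{a:i\to j}\Big(\omega_i^{m_{ij}/d_i}a^*a-\omega_j^{m_{ij}/d_j}aa^*\Big).$$
Assumption (A1) is clear. For (A2), give $\omega_i$, $a$, $a^*$ the weights $d_i$, $M-m_{ij}$, $0$, with $M$ large.

**Proposition 9.** *This quiver with potential is separated.*

*Proof.* Let $F$ be tight, and choose $v=(i,h)\in F$ maximizing $h+d_i$.

A path from $v$ that leaves the vertex $i$ begins with $a\omega_i^k$, where $a$ is an arrow from $i$ to some $j\ne i$. The Jacobi relation
$$a\,\omega_i^{m_{ij}/d_i}=\omega_j^{m_{ij}/d_j}a$$
lets us assume $k\le m_{ij}/d_i-1$. This initial segment then ends at a point $(j,h')$ with
$$h'+d_j\ \ge\ h+m_{ij}-2(m_{ij}-d_i)+d_j\ =\ h+d_i+\min(d_i,d_j).$$
That point is outside $F$, so the path acts by zero on modules vanishing outside $F$.

Hence $F$ lies over the single vertex $i$. All arrows within $F$ then lower the height, so $F=\{v\}$. ∎

Theorem D gives (1). In finite type $m_{ij}=-d_ic_{ij}$, so the shuffle kernel is the standard one for $U_q(L\mathfrak g)$, up to inverting $q$. By [NT1], the map from $U_q^+(L\mathfrak g)$ to this shuffle algebra is injective, so $\mathbf U^+\cong U_q^+(L\mathfrak g)$. This proves Theorem C. ∎
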